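\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\I}{\mathbb{I}}
\newcommand{\EG}{\mathbb{E}_{\Gamma}}
\newcommand{\fB}{f^{\mathrm{Bethe}}}

\begin{document}

\title{The Bethe Free Energy of LDPC Code Instances Is Exact at High Noise.
A Proof from the Three-Circles Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Macris and Vuffray proved that the Bethe free energy of a random regular
low-density parity-check code of odd variable degree is asymptotically exact
on a very noisy binary symmetric channel, whatever the channel output. We give
a short proof that uses no polymer expansion, no expander property and no
local tree structure. A generating function shows that the loop sum, taken in
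absolute value, is of polynomial size on average. This upper bound also holds
for complex beliefs, and Hadamard's three-circles theorem turns it into a lower
bound. For block length $n$ the expected error is $O((\ln n)^2/n)$, which
improves the original rate. One more paragraph removes the restriction to odd
degrees.
\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} conditional entropy of a codeword given the channel
output is, up to an explicit constant, the average free energy of a graphical
model. For a low-density parity-check (LDPC) code, belief propagation (BP)
provides an easily computed candidate for this free energy, the Bethe free
energy. The candidate is exact on trees. On other graphs the ratio of the true
and Bethe partition functions is the loop sum of Chertkov and Chernyak
\cite{CC}, which in general has exponentially many terms of both signs.

Macris and Vuffray \cite{MV12,MV} controlled this sum for random regular LDPC
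codes of odd variable degree, used over a binary symmetric channel (BSC) at
high noise. They decompose loops into connected polymers. Small polymers are
handled by a polymer expansion, which converges because the graph is an
expander and is small because the graph is locally tree-like. Large polymers
are handled by McKay's subgraph estimates and an optimization over degree
profiles. The two contributions are then compared on a suitable event.

Our objective is a simpler proof of their main theorem. An upper bound on the
loop sum needs only a first moment. The delicate half is the lower bound,
because the terms might nearly cancel. We show that it follows from the upper
bound. Join the uniform beliefs to the BP beliefs by a straight line. Along
this line the loop sum is an analytic function $F(z)$, and we want $F(1)$. The
upper bound holds on a complex disc, and $F(0)\geq1$ because the rate of a code
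is at least its design rate. Since $F(1)$ is also a sum of positive terms, one
per codeword, a very small value of $F(1)$ would make $F$ very small on a whole
disc of radius about $1/n$. The three-circles theorem rules this out.

Let us indicate where the ingredients come from. Writing the partition function
and the loop sum in terms of beliefs is standard \cite{CC,WJW,SWW}. A first
moment of loop weights is used in \cite{MV} for large polymers. Vuffray and
Misiakiewicz \cite{VM} apply it to the whole loop sum at low noise, where the
weights are non-negative and the lower bound is immediate. We compute our first
moment in the manner customary for weight enumerators \cite{RU}. The idea of
extracting information on a random partition function from moment bounds at
complex parameters appears in Eldar and Mehraban \cite{EM} and Bencs et al.\
\cite{BHLLR}, who count zeros by Jensen's formula. Chen, Wang and Zhang
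\cite{CWZ} use complex second moments to obtain zero-free regions for hard-core
and Potts models on random regular graphs. Here we do not need to count or
exclude zeros. Finally, the interpolation method and spatial coupling
\cite{Mon,GMU} reach a wider range of noise levels, but they concern the free
energy averaged over channel outputs, whereas the theorem below covers every
output.

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:main} states
the theorem. The loop sum is set up in Section~\ref{sec:loop} and the theorem
is proved in Section~\ref{sec:analysis}. Even degrees are treated in
Section~\ref{sec:discussion}. Two short appendices verify the standard
identities and one elementary inequality. We quote two classical facts without
proof: the three-circles theorem, and the limiting probability that the
configuration model has no double edge. Both are stated where they are used.

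\section{Preliminaries}\label{sec:prelim}

\subsection{Factor Graphs}

Fix integers $2\leq l<r$. Let $\Gamma$ be drawn uniformly from the set
$\mathcal{B}(l,r,n)$ of simple bipartite graphs between a set $V$ of $n$
variable nodes of degree $l$ and a set $C$ of $m$ check nodes of degree $r$.
The edge set $E$ has
\[
N=nl=mr
\]
elements, and $n\to\infty$ through values for which $m$ is an integer. We write
$i,j$ for variable nodes, $a,c$ for check nodes, and $\partial v$ for the
neighborhood of a node $v$. For $g\subset E$, the number of edges of $g$ is
$|g|$ and the number of those incident to $v$ is $d_v(g)$.

\subsection{Transmission with LDPC Codes}

Bits are represented by spins $s_i=\pm1$. With
$\chi_a(s)=\prod_{i\in\partial a}s_i$, the code is
$\mathcal{X}=\{s:\chi_a(s)=1\text{ for all }a\}$. It is defined by $m$ linear
equations over $\mathbb{F}_2$, so $|\mathcal{X}|\geq2^{n-m}$. Given
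half-log-likelihoods $\underline{h}\in\mathbb{R}^V$, the partition function is
\begin{equation}
Z=\sum_{s\in\mathcal{X}}\prod_{i\in V}e^{h_is_i}.
\end{equation}
On the BSC with flip probability $p<1/2$ we have $h_i=\pm h$, where
$h=\frac12\ln\frac{1-p}{p}$. The conditional entropy is
\begin{equation}\label{eq:entropy}
\frac1nH(\underline{X}|\underline{Y})
=\mathbb{E}_{\underline{h}}\Bigl[\frac1n\ln Z\Bigr]-(1-2p)h,
\end{equation}
where the $h_i$ are independent and equal to $-h$ with probability $p$.

\subsection{The Bethe Approximation}

The BP equations for real messages $\eta_{i\to a}$, $\widehat\eta_{a\to i}$ are
\begin{equation}\label{eq:BP}
\eta_{i\to a}=h_i+\sum_{c\in\partial i\setminus a}\widehat\eta_{c\to i},
\qquad
\widehat t_{ai}=\prod_{j\in\partial a\setminus i}t_{ja},
\end{equation}
where $t_{ia}=\tanh\eta_{i\to a}$ and
$\widehat t_{ai}=\tanh\widehat\eta_{a\to i}$. A solution has Bethe free energy
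\begin{equation}\label{eq:bethe}
\fB=\frac1n\Bigl(\sum_a\ln Z_a+\sum_i\ln Z_i-\sum_{(i,a)\in E}\ln Z_{ia}\Bigr),
\end{equation}
with
\[
Z_a=\frac12\Bigl(1+\prod_{i\in\partial a}t_{ia}\Bigr),\qquad
Z_i=\sum_{s=\pm1}e^{h_is}\prod_{a\in\partial i}(1+s\widehat t_{ai}),\qquad
Z_{ia}=1+t_{ia}\widehat t_{ai}.
\]
We call it a \emph{$\theta$-high-noise solution} if $|t_{ia}|\leq\theta$ on
every edge. The high-noise solutions of \cite{MV} are those with
$\theta=(1+\xi)\tanh h$ for a fixed $\xi>0$.

\section{Main Result}\label{sec:main}

Define the worst-case error of the Bethe approximation on $\Gamma$ by
\[
\Delta_\theta(\Gamma)=\sup\Bigl|\frac1n\ln Z-\fB\Bigr|,
\]
where the supremum is over all $\underline{h}\in\mathbb{R}^V$ and all
$\theta$-high-noise solutions for $(\Gamma,\underline{h})$.

\begin{thm}\label{thm:main}
Let $l$ be odd and $3\leq l<r$. There is $\theta_0>0$ such that, for all
$\theta\leq\theta_0$,
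\begin{equation}\label{eq:main}
\EG[\Delta_\theta(\Gamma)]=O\Bigl(\frac{(\ln n)^2}{n}\Bigr).
\end{equation}
Both $\theta_0$ and the implied constant depend only on $l$ and $r$.
\end{thm}

\begin{rem}
The main theorem of \cite{MV} bounds the expected error by
$O(n^{-(l(1-\kappa)-1)})$, uniformly in the BSC output, where the expansion
constant $\kappa$ satisfies $0<l(1-\kappa)-1<1-2/r$. It therefore follows from
\eqref{eq:main}. Its hypothesis is printed as $l\leq r$, but both the
definition of the codes and the proof in \cite{MV} require $l<r$. The statement
is false for $l=r$; see Section~\ref{sec:equal}.
\end{rem}

\begin{rem}\label{rem:exist}
On the BSC, solutions with $\theta=(1+\xi)\tanh h$ exist for all graphs and
outputs once $h$ is small. Indeed $r\geq3$ gives
$h+(l-1)\tanh^{-1}(\theta^{r-1})\leq\tanh^{-1}\theta$ for small $h$. The BP
update then maps the cube $|\eta_{i\to a}|\leq\tanh^{-1}\theta$ into itself,
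and Brouwer's theorem applies. Replacing $\frac1n\ln Z$ by $\fB$ in
\eqref{eq:entropy} thus gives the conditional entropy per bit of the instance
$\Gamma$ to within $\Delta_\theta(\Gamma)$.
\end{rem}

\section{Beliefs and Loop Sum}\label{sec:loop}

\subsection{Belief Representation}

A \emph{system of beliefs} $b$ consists of functions
$b_i:\{\pm1\}\to\mathbb{C}$ and $b_a:\{\pm1\}^{\partial a}\to\mathbb{C}$, each
summing to one, such that $b_i$ is the $i$-th marginal of $b_a$ for every edge
$(i,a)$. The uniform system $u$ is given by $u_i=1/2$ and
$u_a=2^{1-r}\I(\chi_a=1)$. For $0<\delta\leq1/2$, we say that $b$ is
\emph{$\delta$-flat} if $|b_v-u_v|\leq\delta u_v$ pointwise for every node $v$.
In that case $b_i$ never vanishes, and $b_a$ vanishes where $\chi_a=-1$. For
such $b$ put
\begin{equation}\label{eq:Phi}
\Phi(b)=\sum_{s\in\{\pm1\}^V}\prod_{a}b_a(s_{\partial a})\prod_ib_i(s_i)^{1-l}.
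\end{equation}
Only codewords contribute to this sum. In particular,
\begin{equation}\label{eq:anchor}
\Phi(u)=|\mathcal{X}|\,2^{m-n}\geq1.
\end{equation}

\begin{lem}\label{lem:BP}
For each $\delta\in(0,1/2]$ there is $\theta_0=\theta_0(\delta,r)>0$ such that
every $\theta_0$-high-noise solution yields a real $\delta$-flat system $b$
with $\Phi(b)=Ze^{-n\fB}$.
\end{lem}

This is the usual reparameterization by BP beliefs \cite{WJW}, and it is
checked in Appendix~\ref{app:identities}. The BP equations play no further role
in the proof.

\subsection{Loop Sum}

Write $b_i(s)=(1+\mu_is)/2$. Every $\delta$-flat system, real or complex,
satisfies the loop-sum identity \cite{CC,SWW}
\begin{equation}\label{eq:loop}
\Phi(b)=\sum_{g\subset E}\prod_iK_i(g)\prod_aK_a(g),
\end{equation}
also checked in Appendix~\ref{app:identities}, where
\begin{equation}\label{eq:K}
K_i(g)=\sum_{s=\pm1}b_i(s)\Bigl(\frac{s-\mu_i}{1-\mu_i^2}\Bigr)^{d_i(g)},
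\qquad
K_a(g)=\sum_{\sigma\in\{\pm1\}^{\partial a}}b_a(\sigma)
\prod_{i:(i,a)\in g}(\sigma_i-\mu_i).
\end{equation}
The beliefs sum to one and give spin $i$ the mean $\mu_i$. Hence $K_v(g)=1$ if
$d_v(g)=0$, and $K_v(g)=0$ if $d_v(g)=1$. At $b=u$ we have
$K_i(g)=\I(d_i(g)\text{ even})$ and $K_a(g)=\I(d_a(g)\in\{0,r\})$.

These values suggest a majorant. For $0\leq\varepsilon\leq8^{-4r}$ set
$p_0=q_0=1$, $p_1=q_1=0$, and
\[
p_d=\I(d\text{ even})+\varepsilon,\qquad q_d=\I(d=r)+\varepsilon
\qquad(d\geq2).
\]
Call $g$ \emph{dense} if $|g|>N-n/2$, and define
\begin{equation}\label{eq:M}
W(g)=\prod_ip_{d_i(g)}\prod_aq_{d_a(g)},\qquad
M(\Gamma)=\sum_{g\text{ not dense}}W(g).
\end{equation}
The quantity $M(\Gamma)$ involves neither the channel output nor the messages.
The term $g=\emptyset$ shows that $M(\Gamma)\geq1$.

\section{Analysis for LDPC Codes}\label{sec:analysis}

We first bound $\Phi$ from above and below in terms of $M(\Gamma)$ on an
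arbitrary graph of the ensemble. Then we average $M(\Gamma)$.

\subsection{Upper Bound}

\begin{lem}\label{lem:upper}
Let $l$ be odd and $0<\varepsilon\leq8^{-4r}$. There is
$\delta=\delta(\varepsilon,l,r)\in(0,1/2]$ such that
$|\Phi(b)|\leq4M(\Gamma)$ for every $\Gamma$ and every complex $\delta$-flat
system $b$.
\end{lem}

\begin{IEEEproof}
Each factor $K_v(g)$ is a function of $b_v$ that is continuous at $u_v$. These
functions come from a finite list depending only on $l$ and $r$. So for small
$\delta$ every factor is within $\varepsilon$ of its value at $u$, and the
factors of degree $0$ or $1$ do not change at all. The term $g$ of
\eqref{eq:loop} therefore has modulus at most $W(g)$.

A dense $g$ misses fewer than $n/2$ edges, so it has $d_i(g)=l$ at more than
$n/2$ variable nodes. Each of these contributes $p_l=\varepsilon$, since $l$ is
odd. All other factors are at most $2$. The dense sets thus have total weight
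at most $2^N2^{n+m}\varepsilon^{n/2}\leq8^N\varepsilon^{n/2}\leq1$, and
$|\Phi(b)|\leq M(\Gamma)+1\leq4M(\Gamma)$.
\end{IEEEproof}

\subsection{From the Upper Bound to the Lower Bound}

The next lemma takes the place of the polymer expansion. It uses Hadamard's
three-circles theorem \cite[Sec.~5.3]{Tit}: if $F\not\equiv0$ is analytic on a
neighborhood of the disc $|z-z_0|\leq R$, then $\ln\max_{|z-z_0|=\rho}|F(z)|$
is a convex function of $\ln\rho$ for $0<\rho\leq R$.

\begin{lem}\label{lem:circles}
Let $\delta\in(0,1/2]$ and $B\geq2$. Suppose that $|\Phi|\leq B$ on all complex
$\delta$-flat systems. Then every real $(\delta/3)$-flat system $b$ satisfies
\[
|\ln\Phi(b)|\leq\log_2(2N)\,\ln B.
\]
\end{lem}

\begin{IEEEproof}
The conditions defining a system of beliefs are affine, so $b^z=u+z(b-u)$ is a
system of beliefs for every $z\in\mathbb{C}$. It is $\delta$-flat for
$|z|\leq3$. Hence the rational function $F(z)=\Phi(b^z)$ has no pole in that
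disc. Put $A(\rho)=\max_{|z-1|=\rho}|F(z)|$. Then
\begin{equation}\label{eq:three}
A(2)\leq B,\qquad A(1)\geq1,\qquad A(1/N)\leq2\Phi(b).
\end{equation}
The first bound is the hypothesis, and the second follows from $F(0)\geq1$,
which is \eqref{eq:anchor}. For the third, let $|z-1|=1/N$ and $\tau=1/(5N)$.
Flatness gives $|b_v-u_v|\leq u_v/6\leq b_v/5$, so
$|b_v^z-b_v|\leq\tau b_v$. Passing from $b$ to $b^z$ therefore multiplies the
modulus of each term of \eqref{eq:Phi} by at most
\[
(1+\tau)^m(1-\tau)^{-(N-n)}\leq(1-\tau)^{-N}\leq\tfrac54 .
\]
The terms of $\Phi(b)$ are non-negative, so the third bound follows.

The three-circles theorem for the radii $1/N<1<2$ now gives
\[
0\leq\ln(2N)\,\ln A(1)\leq\ln2\,\ln\bigl(2\Phi(b)\bigr)+\ln N\,\ln B.
\]
Thus $\ln\Phi(b)\geq-\ln2-\log_2N\,\ln B\geq-\log_2(2N)\ln B$. In the other
direction, $\ln\Phi(b)\leq\ln B$ by hypothesis.
\end{IEEEproof}

\subsection{Average over Graphs}

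The weights at a single node have generating polynomials
\[
P(x)=\sum_{d=0}^l\binom ldp_dx^d,\qquad Q(y)=\sum_{d=0}^r\binom rdq_dy^d.
\]
We need one inequality about them. It is proved in
Appendix~\ref{app:inequality}, and it is where $l<r$ is essential.

\begin{lem}\label{lem:PQ}
There is $\varepsilon=\varepsilon(l,r)\in(0,8^{-4r}]$ such that every
$w\in(0,2l]$ can be written as $w=xy$ with $x,y>0$ and
$P(x)^{1/l}Q(y)^{1/r}\leq1+w$.
\end{lem}

\begin{lem}\label{lem:moment}
For this $\varepsilon$ we have $\EG[M(\Gamma)]=O(n^2)$.
\end{lem}

\begin{IEEEproof}
We work first in the configuration model. Each node receives as many sockets as
its degree, and the $N$ variable sockets are matched uniformly at random to the
$N$ check sockets. Definition \eqref{eq:M} applies unchanged to the resulting
multigraph. A set $g$ of $k$ edges amounts to a set of $k$ variable sockets and
a set of $k$ check sockets that are matched onto each other. For two given
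sets this has probability $\binom Nk^{-1}$, and the two sets determine $W(g)$.
Writing $[x^k]$ for coefficient extraction, we get
\begin{equation}\label{eq:coef}
\mathbb{E}\sum_{|g|=k}W(g)
=\frac{[x^k]P(x)^n\;[y^k]Q(y)^m}{\binom Nk}.
\end{equation}
For $1\leq k\leq N-n/2$, apply Lemma~\ref{lem:PQ} to $w=k/(N-k)\leq2l$. All
coefficients are non-negative, so the numerator is at most
\[
\frac{P(x)^nQ(y)^m}{(xy)^k}\leq\frac{(1+w)^N}{w^k}\leq(N+1)\binom Nk .
\]
The last step holds because, for this $w$, the largest of the $N+1$ terms in
the binomial expansion of $(1+w)^N$ is $\binom Nkw^k$. So \eqref{eq:coef} is at
most $N+1$. It equals $1$ for $k=0$, and hence $\mathbb{E}[M]\leq(N+1)^2$.

Conditioned on having no double edge, the configuration model is uniform on
$\mathcal{B}(l,r,n)$. The probability of this event tends to
$e^{-(l-1)(r-1)/2}>0$ (see \cite{BBK}, and also \cite{Jan}). Since $M\geq0$,
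conditioning costs only a constant factor.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{IEEEproof}
Take $\varepsilon$ from Lemma~\ref{lem:PQ}, then $\delta$ from
Lemma~\ref{lem:upper}, then $\theta_0$ from Lemma~\ref{lem:BP} applied with
$\delta/3$. All three depend only on $l$ and $r$. For $\theta\leq\theta_0$,
every $\theta$-high-noise solution gives a real $(\delta/3)$-flat system with
$\ln\Phi(b)=\ln Z-n\fB$. Lemma~\ref{lem:circles} with $B=4M(\Gamma)$ shows
that, on every graph,
\begin{equation}\label{eq:deterministic}
\Delta_\theta(\Gamma)\leq\frac{\log_2(2N)}{n}\,\ln\bigl(4M(\Gamma)\bigr).
\end{equation}
By Jensen's inequality and Lemma~\ref{lem:moment},
$\EG[\ln(4M)]\leq\ln(4\,\EG[M])=O(\ln n)$. This proves \eqref{eq:main}.
\end{IEEEproof}

\section{Discussion}\label{sec:discussion}

\subsection{The Case $l$ Even}

Even degrees are left open in \cite{MV}; for $l=2$ a proof of asymptotic
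exactness is sketched in \cite{MVcycle}. We used the parity of $l$ only to
discard the dense sets in Lemma~\ref{lem:upper}. For even $l$ a symmetry does
the same job.

\begin{prop}
Lemma~\ref{lem:upper}, and hence Theorem~\ref{thm:main}, also holds for even
$l$ with $2\leq l<r$.
\end{prop}

\begin{IEEEproof}
Let $b'_a(\sigma)=2^{1-r}\I(\chi_a=-1)(1+\sum_{i\in\partial a}\mu_i\sigma_i)$.
As $r\geq3$, this function sums to one and has the same one-spin marginals as
$b_a$. The functions $b_a^\pm=(b_a\pm b'_a)/2$ satisfy $b_a=b_a^++b_a^-$ and
$b_a^-=\chi_ab_a^+$. So $\Phi(b)=\sum_{S\subset C}\Phi_S$, where $\Phi_S$ is
\eqref{eq:Phi} with $b_a$ replaced by $b_a^-$ for $a\in S$ and by $b_a^+$
otherwise. For even $l$ we have $\prod_a\chi_a(s)=1$ for all $s$. Hence
$\Phi_S=\Phi_{C\setminus S}$, and
\[
|\Phi(b)|\leq2\sum_{|S|\leq m/2}|\Phi_S|.
\]
Identity \eqref{eq:loop} holds for arbitrary functions in place of the $b_a$
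(Appendix~\ref{app:identities}). We apply it to each $\Phi_S$ and write
$K_a^\pm$ for the check factors. The pair $(K_a^+,K_a^-)$ equals $(1,0)$ in
degree $0$ and $(0,0)$ in degree $1$. In degree $d\geq2$ it equals
$(0,\I(d=r))$ at $b=u$. By continuity, for small $\delta$ we have
$|K_i|\leq p_{d_i(g)}$ and $|K_a^+|+|K_a^-|\leq q_{d_a(g)}$, and also
$|K_a^+|\leq\varepsilon$ whenever $d_a(g)\geq1$.

The sets $g$ that are not dense thus contribute at most $M(\Gamma)$, even when
summed over all $S$. A dense $g$ leaves fewer than $n/(2r)\leq m/4$ check nodes
untouched. If $|S|\leq m/2$, it therefore touches at least $m/4$ check nodes
outside $S$, each with a factor of modulus at most $\varepsilon$. There are at
most $2^{N+m}$ such pairs $(g,S)$, and together they contribute at most
$2^{N+m}2^{n+m}\varepsilon^{m/4}\leq8^N\varepsilon^{m/4}\leq1$. Hence
$|\Phi(b)|\leq2(M(\Gamma)+1)\leq4M(\Gamma)$.
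\end{IEEEproof}

\subsection{The Case $l=r$}\label{sec:equal}

The design rate has to be positive. Let $l=r\geq3$ and $h_i=h>0$ for all $i$,
and take a solution with $\theta=(1+\xi)\tanh h$, which exists for small $h$ by
the argument of Remark~\ref{rem:exist}. Since
$|\widehat t_{ai}|\leq\theta^2$, we have $Z_a=\frac12+O(h^2)$,
$Z_i=2+O(h^2)$ and $Z_{ia}=1+O(h^2)$. With $m=n$ this gives $\fB=O(h^2)$. But
the codeword $(1,\dots,1)$ alone gives $\frac1n\ln Z\geq h$. For small $h$ the
error is therefore at least $h/2$ on every graph.

\subsection{Finite-Size Corrections}

The polymer expansion of \cite{MV} also yields a convergent series for the
leading corrections to the Bethe free energy. The present argument bounds these
corrections but does not compute them. We do not claim that the factor
$(\ln n)^2$ in \eqref{eq:main} is necessary.

\appendices

\section{Derivation of the Belief and Loop-Sum Identities}
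\label{app:identities}

\begin{IEEEproof}[Proof of Lemma \ref{lem:BP}]
Consider the probability distributions
\begin{gather*}
b_a(\sigma)=\frac{\I(\chi_a=1)}{Z_a}
\prod_{i\in\partial a}\frac{1+\sigma_it_{ia}}2,\qquad
b_i(s)=\frac{e^{h_is}}{Z_i}\prod_{a\in\partial i}(1+s\widehat t_{ai}),\\
b_{ia}(s)=\frac{(1+st_{ia})(1+s\widehat t_{ai})}{2Z_{ia}}.
\end{gather*}
Since $1+s\tanh\eta$ is proportional to $e^{s\eta}$, the first equation in
\eqref{eq:BP} gives $b_i=b_{ia}$. The $i$-th marginal of $b_a$ is proportional
to $(1+st_{ia})(1+s\prod_{j\in\partial a\setminus i}t_{ja})$, so it equals
$b_{ia}$ by the second equation. Thus $b$ is a system of beliefs, and the term
$s$ of \eqref{eq:Phi} can be written as
$\prod_ab_a\prod_ib_i/\prod_{(i,a)}b_{ia}$. The factors $(1+s_it_{ia})/2$ and
$1+s_i\widehat t_{ai}$ cancel in this ratio, leaving
$e^{-n\fB}\I(s\in\mathcal{X})\prod_ie^{h_is_i}$. Summing over $s$ gives
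$\Phi(b)=Ze^{-n\fB}$.

Where $\chi_a=1$ we have
$b_a/u_a=\prod_i(1+\sigma_it_{ia})/(1+\prod_it_{ia})$, with products over
$i\in\partial a$. This is within $\delta$ of $1$ when $\theta_0$ is small. So
$|b_a-u_a|\leq\delta u_a$, and taking marginals gives
$|b_i-u_i|\leq\delta u_i$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of \eqref{eq:loop}]
Give each check node its own copy $\sigma^a\in\{\pm1\}^{\partial a}$ of the
adjacent spins. Then
\[
\Phi(b)=\sum_{s,(\sigma^a)}\prod_ib_i(s_i)\prod_ab_a(\sigma^a)
\prod_{(i,a)\in E}\frac{\I(s_i=\sigma_i^a)}{b_i(s_i)}.
\]
Checking the two cases $\sigma=\pm s$ shows that
\[
\frac{\I(s=\sigma)}{b_i(s)}=1+\frac{s-\mu_i}{1-\mu_i^2}\,(\sigma-\mu_i).
\]
Expand the product over $E$, and let $g$ be the set of edges on which the
second summand is chosen. For fixed $g$ the sum over spins factorizes over the
nodes into the factors \eqref{eq:K}. No property of the functions $b_a$ has
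been used.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:PQ}}\label{app:inequality}

\begin{IEEEproof}
Put $L=2^{l+1}$ and $w_0=1/(4L^3)$.

For $w\leq w_0$ take $x=\sqrt{w/L}$ and $y=\sqrt{Lw}$. Then
$x\leq y\leq1/(2L)$, and $\varepsilon\leq8^{-4r}$ gives
$2^r\varepsilon\leq1/(2L)$. Since $p_1=q_1=0$ and $r\geq3$,
\[
P(x)\leq1+Lx^2=1+w,\qquad Q(y)\leq1+(y+2^r\varepsilon)y^2\leq1+w.
\]
This suffices because $1/l+1/r\leq1$.

For $w\in[w_0,2l]$ take $x=w^{1-1/l}$ and $y=w^{1/l}$. By compactness of the
interval, it is enough to prove the strict inequality at $\varepsilon=0$. In
that case $P(x)=\sum_Tx^{|T|}$, where $T$ runs over the subsets of
$\{1,\dots,l\}$ of even size. The inequality of arithmetic and geometric means
gives the following case of Clarkson's inequality \cite{Cla}:
\[
P(x)=\sum_T\prod_{j=1}^l\bigl(w^{|T\setminus\{j\}|}\bigr)^{1/l}
\leq\frac1l\sum_{j=1}^l\sum_Tw^{|T\setminus\{j\}|}=(1+w)^{l-1}.
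\]
The last equality holds because $T\mapsto T\setminus\{j\}$ is a bijection from
the even subsets onto all subsets of $\{1,\dots,l\}\setminus\{j\}$. Moreover
$Q(y)=1+w^{r/l}<(1+w)^{r/l}$, since $r>l$. Therefore
$P(x)^{1/l}Q(y)^{1/r}<1+w$.
\end{IEEEproof}

\end{document}
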